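\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\vep}{\varepsilon}

\begin{document}

\title{Ramification of Galois representations\\ with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

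Throughout, $F$ is a number field and $G_F=\Gal(\overline F/F)$. This paper is about the set of primes that ramify in a continuous representation $\rho\colon G_F\to\GL_n(R)$, where $R$ is any Hausdorff topological integral domain. For representations coming from geometry this set is finite. On the other hand, Kummer theory gives non-semisimple $\ell$-adic representations ramified at every prime \cite[III-12]{S1}, and Ramakrishna \cite{R} found irreducible ones ramified at infinitely many primes.

Khare and Rajan \cite{KR} proved that the ramified primes of a semisimple representation over a finite extension of $\Q_\ell$ have density $0$. Khare, Larsen and Ramakrishna \cite[Theorem 2.5]{KLR1} extended this to complete valued fields of characteristic $0$ and residue characteristic $\ell$, such as $\C_\ell$. Saha \cite{Sa} treated $\ell$-adic affinoid domains and domains that are finite extensions of $\Z_\ell[[X_1,\ldots,X_r]]$. There are versions for converging sequences in \cite{BCKL} and \cite{AS}. In all of these results the coefficients form a $\Z_\ell$-algebra of characteristic $0$, and the proofs depend on the cyclotomic character having infinite image in it.

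Our main result (see Theorem~\ref{main} and Corollary~\ref{rings}) applies to every $R$. It shows that
\begin{itemize}
\item at a density one set of primes, inertia maps into the solvable radical of the Zariski closure $G$ of $\rho(G_F)$, so that the ramified primes have density $0$ whenever the identity component of $G$ is semisimple;
\item the ramified primes of every semisimple $\rho$ have density $0$ if $R$ is a valued field, of any rank and {\it any characteristic}, complete or not. The same holds if $R$ is a profinite domain, an adic Noetherian domain, or a non-archimedean Banach algebra without zero divisors.
\end{itemize}
As far as we know, these statements are new already for $R=\F_\ell((t))$. The rest of the paper determines how far they can be pushed.
\begin{enumerate}
\item The bound $o(x/\log x)$ for the number of ramified primes up to $x$ is exactly right, and cannot be improved even along a sequence of values of $x$. Given $f(x)=o(x/\log x)$ and an odd prime $\ell$, we construct irreducible $2$-dimensional representations of $G_\Q$, over $\Q_\ell$ and over $\F_\ell((t))$, with at least $f(x)$ ramified primes up to $x$ for {\it all} large $x$ (see Theorem~\ref{growth}).
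\item One might hope that the second statement above holds over every Hausdorff topological field. It does not: there is such a field over which the ramified primes of a character can be prescribed arbitrarily (see Theorem~\ref{exotic}). So the radical cannot be removed from the first statement.
\item It is left open in \cite[\S2.1]{KLR1} whether finitely ramified representations over general valued fields satisfy a quantitative Cebotarev theorem like that of Serre \cite[Th\'eor\`eme 10]{S2}. We prove that they do (see Theorem~\ref{quant}).
\end{enumerate}

\section{Cebotarev density and ramification}

This section proves the main theorem. The outline is that of \cite{KR} and \cite{KLR1}: at a ramified prime, the structure of tame inertia confines Frobenius to a closed set of measure $0$. Three difficulties arise in our setting. First, nothing about $R$ limits the set of wildly ramified primes. Second, in characteristic $\ell$ the eigenvalue condition of \cite{KR} says nothing about primes of norm $1$ mod $\ell$. Third, in characteristic $0$ the ring $R$ need not contain the values of any cyclotomic character. These are dealt with in Proposition~\ref{structure}, Lemma~\ref{regular} and Lemma~\ref{cyclotomic} respectively.

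Density means natural density; a set of density $0$ also has Dirichlet density $0$. For a prime $\wp$ of $F$ we write $\Vert\wp\Vert$ for its norm and $I_\wp$ for an inertia group. A {\it Frobenius element} at $\wp$ is any element of a decomposition group at $\wp$ that lifts the arithmetic Frobenius. A prime number {\it divides the order} of a profinite group if it divides the order of a finite continuous quotient, and $\mu$ denotes the Haar probability measure. Algebraic groups are linear and reduced, and are identified with their points over an algebraically closed field $\Omega$. We write $G^\circ$ for the identity component of $G$.

We first isolate the one consequence of continuity that we need.

\begin{definition}
A homomorphism from a profinite group $\Pi$ to an algebraic group $G$ is {\em Zariski continuous} if, for every $k\ge1$, the inverse image of every Zariski closed subset of $G^k$ is closed in $\Pi^k$.
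\end{definition}

This property survives restriction to closed subgroups and composition with homomorphisms of algebraic groups. The kernel of such a map is closed. Its image $\Gamma$ is therefore profinite for the quotient topology, and the inclusion $\Gamma\subset G$ is again Zariski continuous. We call such a $\Gamma$ a {\it profinite subgroup} of $G$. Note that $\Gamma\cap G^\circ$ is closed and of finite index in $\Gamma$, hence open.

In the next two lemmas, $R$ is a Hausdorff topological domain contained in $\Omega$, and $\rho\colon G_F\to\GL_n(R)$ is continuous with image $\Gamma$.

\begin{lemma}\label{continuity}
The map $\rho\colon G_F\to\GL_n(\Omega)$ is Zariski continuous.
\end{lemma}

\begin{proof}
A Zariski closed subset of $\GL_n^k$ is defined by polynomials in the matrix entries. Each can be written as $\sum c_if_i$, where the $f_i$ have coefficients in $R$ and the $c_i\in\Omega$ are linearly independent over $R$. It vanishes at a point of $\Gamma^k$ exactly when all the $f_i$ do. The $f_i$ are continuous functions on $G_F^k$, and $0$ is closed in $R$.
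\end{proof}

\begin{lemma}\label{congruence}
Let $A\subset R$ be an open subring whose topology is defined by ideals, and $J$ an open ideal of $A$ contained in its Jacobson radical. Then $\Gamma(J)=\Gamma\cap(1+M_n(J))$ is an open subgroup of $\Gamma$, and no prime number invertible in $A$ divides its order.
\end{lemma}

\begin{proof}
The set $1+M_n(J)$ is a group and is open. As $I$ runs over the open ideals of $A$ inside $J$, the $\Gamma(I)$ are open normal subgroups of $\Gamma(J)$ with trivial intersection, so they form a basis of neighborhoods of $1$. Let $p$ be invertible in $A$ and $g\in\Gamma(J)$. The matrix $1+g+\cdots+g^{p-1}$ is congruent to $p$ mod $J$, so it lies in $\GL_n(A)$. Hence $g^p\in\Gamma(I)$ implies $g\in\Gamma(I)$, and $\Gamma(J)/\Gamma(I)$ has no element of order $p$.
\end{proof}

\subsection{Cebotarev density}

The translation argument of \cite[Proposition 2.3]{KLR1} does not need a valuation. We give it in the form we use.

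\begin{prop}\label{null}
Let $\Gamma$ be a Zariski dense profinite subgroup of $G$, and $X\subset G$ a Zariski closed set containing no component of $G$. Then $\mu(\Gamma\cap X)=0$.
\end{prop}

\begin{proof}
Let $Y\subset G$ be an irreducible Zariski closed set of least dimension with $\mu(\Gamma\cap Y)>0$. The $\Gamma$-translates of $Y$ meet $\Gamma$ in sets of equal measure, and by minimality two distinct translates overlap in measure $0$. So there are finitely many translates, and a subgroup of finite index in $\Gamma$ stabilizes $Y$. Its Zariski closure contains $G^\circ$. Thus $Y$ is a component of $G$, and sets of smaller dimension have measure $0$.
\end{proof}

\begin{cor}\label{cebotarev}
If $C\subset G_F$ is closed, conjugation-invariant and of measure $0$, then the primes having a Frobenius element in $C$ have density $0$. This applies to $C=\rho^{-1}(X)$ if $\rho\colon G_F\to G$ is Zariski continuous with Zariski dense image, and $X$ is a conjugation-invariant Zariski closed set containing no component of $G$.
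\end{cor}

\begin{proof}
Given $\epsilon>0$, there is an open normal subgroup $N$ of $G_F$ with $\mu(CN)<\epsilon$. Cebotarev's theorem for $G_F/N$ bounds the upper density by $\epsilon$. The second assertion follows from Proposition~\ref{null}.
\end{proof}

\subsection{Ramification}

\begin{theorem}\label{main}
Let $F$ be a number field, $R$ a Hausdorff topological integral domain, and $\rho\colon G_F\to\GL_n(R)$ a continuous representation. Let $\Gamma$ be its image, and $G$ the Zariski closure of $\Gamma$ over an algebraically closed field $\Omega\supset R$.
\begin{enumerate}
\item[(i)] For all $\wp$ outside a set of density $0$, the group $\rho(I_\wp)$ lies in the solvable radical of $G$.
\item[(ii)] Suppose that only finitely many primes divide the order of $\Gamma$. Then for all $\wp$ outside a set of density $0$, the group $\rho(I_\wp)$ lies in the unipotent radical of $G$. If moreover $\rho$ is semisimple over the fraction field of $R$, the primes that ramify in $\rho$ have density $0$.
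\end{enumerate}
\end{theorem}

We prepare for the proof by showing that the hypothesis of (ii) always holds modulo the radical. All spans below are $\Omega$-linear.

\begin{lemma}\label{open}
Let $\Gamma$ be a profinite subgroup of $G$, let $r\colon G\to\GL_m$ be an algebraic representation, and let $Y\subset\Gamma$ be such that $r(Y)$ and $r(G)$ have the same span. For every sufficiently small open normal subgroup $N$ of $\Gamma$, and every $Y'\subset\Gamma$ with $Y\subset Y'N$, the sets $r(Y')$ and $r(G)$ have the same span.
\end{lemma}

\begin{proof}
Choose $y_1,\ldots,y_k\in Y$ whose images form a basis of the span. The tuples in $\Gamma^k$ with linearly independent images form an open set, which contains $y_1N\times\cdots\times y_kN$ for small $N$. The set $Y'$ meets each $y_iN$.
\end{proof}

For a result of the following kind under a hypothesis on centralizers, see \cite{SZZ}. Zariski continuity allows a short proof by Sylow theory.

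\begin{prop}\label{structure}
Let $G$ be a connected simple algebraic group of adjoint type. Every Zariski dense profinite subgroup $\Gamma$ of $G$ has an open pro-$\ell$ subgroup for some prime $\ell$.
\end{prop}

\begin{proof}
Fix an embedding $G\subset\GL_n$, and call a subgroup of $G$ {\it full} if it has the same span as $G$ in $M_n(\Omega)$. A full subgroup is non-trivial and has trivial centralizer in $G$. Since non-trivial finite $p$-groups have non-trivial center, a full pro-$p$ group is infinite.

Let $N$ be given by Lemma~\ref{open} for $Y=\Gamma$ and the conjugation representation of $G$ on $M_n(\Omega)$. We claim that if $M\subset N$ is an open normal subgroup of $\Gamma$, then every non-trivial Sylow subgroup $P$ of $M$ is full. The Frattini argument gives $\Gamma=HM$, where $H$ is the normalizer of $P$ in $\Gamma$. The span of $P$ is a subalgebra stable under conjugation by $H$, hence, by the choice of $N$, under conjugation by $G$. Its intersection with $G$ is a non-trivial Zariski closed normal subgroup, so is all of $G$. This proves the claim.

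Suppose that two distinct primes $p$ and $q$ divide the order of $N$. A Sylow $p$-subgroup $P$ of $N$ is full. By Lemma~\ref{open} there is an open normal subgroup $M\subset N$ of $\Gamma$ such that every subgroup $Y'\subset\Gamma$ with $P\subset Y'M$ is full. The Sylow $q$-subgroups of $N$ are infinite, so a Sylow $q$-subgroup $Q$ of $M$ is non-trivial, and therefore full. The normalizer of $Q$ in $N$ maps onto $N/M$, so a Sylow $p$-subgroup $P'$ of this normalizer maps onto a Sylow $p$-subgroup of $N/M$. After conjugating $Q$ and $P'$ by an element of $N$, we have $P'M=PM$. Thus $P'$ is full, and hence infinite.

Use Lemma~\ref{open} again to choose an open normal subgroup $M'$ of $\Gamma$ such that every subgroup $Y'\subset\Gamma$ with $Q\subset Y'M'$ is full. Choose $a\ne1$ in $P'\cap M'$. Conjugation by $a$ preserves each coset of $Q\cap M'$ in $Q$. In a finite continuous quotient of $\Gamma$, the image of such a coset has $q$-power cardinality and $a$ has $p$-power order, so $a$ has a fixed point there. By compactness $a$ has a fixed point in the coset itself. Hence $Q\subset C_Q(a)M'$, and the centralizer $C_Q(a)$ is full. This forces $a=1$, a contradiction. So $N$ is a pro-$\ell$ group for some $\ell$.
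\end{proof}

The next two lemmas supply the sets of measure $0$ that we need in positive characteristic and in characteristic $0$.

\begin{lemma}\label{regular}
Let $G^\circ$ be reductive and let $e$ be a positive multiple of $[G:G^\circ]$. There is a conjugation-invariant Zariski closed set $X\subset G$, containing no component of $G$, such that $x\in X$ whenever $x^e$ commutes with a non-trivial unipotent element of $G^\circ$.
\end{lemma}

\begin{proof}
Let $X$ be the set of $x$ for which the multiplicity of $1$ as a root of the characteristic polynomial of $\Ad(x^e)$ exceeds the rank of $G^\circ$. It is Zariski closed and conjugation-invariant.

Let $x\notin X$, and let $T$ be a maximal torus containing the semisimple part $s$ of $x^e\in G^\circ$. No root is trivial on $s$, so the identity component of the centralizer of $s$ is $T$. Suppose that a unipotent $u\in G^\circ$ commutes with $x^e$, and hence with $s$. A Borel subgroup containing $su$ contains $s$ and $u$, and the centralizer of $s$ in this connected solvable group is connected \cite[10.6]{B}. Thus $u\in T$, and $u=1$.

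Each component of $G$ contains an element $x$ that normalizes a Borel subgroup and a maximal torus $T$ of it. Then $x^e\in T$. Moreover $x$ fixes the sum $\lambda$ of the positive coroots, and $\langle\alpha,\lambda\rangle\neq0$ for every root $\alpha$. For all but finitely many $c\in\Omega^\times$ we therefore have
$$\alpha\bigl((x\lambda(c))^e\bigr)=\alpha(x^e)\,c^{e\langle\alpha,\lambda\rangle}\ne1$$
for every root $\alpha$, so that $x\lambda(c)\notin X$.
\end{proof}

\begin{lemma}\label{cyclotomic}
Let $\Omega$ have characteristic $0$, let $G^\circ$ be reductive, and let $\rho\colon G_F\to G$ be Zariski continuous with Zariski dense image $\Gamma$. Suppose that, for some prime $\ell$, a pro-$\ell$ subgroup of $\Gamma$ contains a unipotent element $u\ne1$. Then the primes $\wp$ that have a Frobenius element $\sigma$ with $\Vert\wp\Vert$ an eigenvalue of $\Ad(\rho(\sigma))$ have density $0$.
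\end{lemma}

\begin{proof}
Since $u$ has infinite order, $a\mapsto u^a$ is a continuous injection $\Z_\ell\to\Gamma$. The map $c\mapsto\exp(c\log u)$ is a closed embedding of the additive group into $G$. Its image meets $\Gamma$ in a closed subgroup, so contains every $u^a$. Thus
$$u^a=\exp(\iota(a)\log u)$$
for an injective map $\iota\colon\Z_\ell\to\Omega$ that is the identity on $\Z$. Let $\vep\colon G_F\to\Z_\ell^\times$ be the cyclotomic character, and put
$$C=\{g\in G_F\mid \iota(\vep(g))\text{ is an eigenvalue of }\Ad(\rho(g))\}.$$
This set is conjugation-invariant, and it contains the elements $\sigma$ of the statement when $\wp\nmid\ell$. It is also closed. Indeed, $g\mapsto(\rho(g),u^{\vep(g)})$ is a continuous map to $\Gamma^2$, under which $C$ is the inverse image of the Zariski closed set
$$\{(x,\exp(c\log u))\mid \det(\Ad(x)-c)=0\}\subset G^2.$$
By Corollary~\ref{cebotarev} it remains to show that $\mu(C)=0$.

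Let $H$ be the Zariski closure of $\rho(\ker\vep)$. It contains the commutator subgroup of $\Gamma\cap G^\circ$, hence the derived group of $G^\circ$. As $G^\circ$ is reductive, $\Ad(H^\circ)=\Ad(G^\circ)$. Pick one element $x_i$ in each component of $G$. Let $E$ be the finite set of $a\in\Z_\ell$ such that $\iota(a)$ is an eigenvalue of some $\Ad(x_i)$. For $g\in G_F$ and $h\in H$, the set $\Ad(\rho(g)hH^\circ)$ contains some $\Ad(x_i)$. So if $\vep(g)\notin E$, the Zariski closed set
$$\{h\in H\mid \iota(\vep(g))\text{ is an eigenvalue of }\Ad(\rho(g)h)\}$$
contains no component of $H$. By Proposition~\ref{null}, $C$ then has measure $0$ in the coset $g\ker\vep$. Since $\vep(G_F)$ is infinite, $\vep^{-1}(E)$ has measure $0$, and Fubini's theorem gives $\mu(C)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first prove the following assertion.
\begin{quote}
$(*)$ Let $\rho\colon G_F\to G$ be Zariski continuous with Zariski dense image $\Gamma$. If $G^\circ$ is reductive and the set $\Sigma$ of primes dividing the order of $\Gamma$ is finite, then the ramified primes of $\rho$ have density $0$.
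\end{quote}
Embed $G$ in some $\GL_n$. If a prime $p$ differs from the characteristic of $\Omega$, the elements of order $p$ form a Zariski closed set, defined by $g^p=1$ and $\det(1+g+\cdots+g^{p-1})=0$. As $\Sigma$ is finite, $\Gamma$ has an open normal subgroup $\Gamma_1\subset G^\circ$ in which the only possible prime order of an element is the characteristic of $\Omega$. We discard the finitely many $\wp$ that lie over $\Sigma$ or ramify in $G_F\to\Gamma/\Gamma_1$.

Let $\wp$ be one of the remaining primes, with $\rho(I_\wp)\ne1$, and put $q=\Vert\wp\Vert$. Then $\rho(I_\wp)\subset\Gamma_1$, and wild inertia acts trivially. So if $\sigma$ is a Frobenius element in the decomposition group containing $I_\wp$, and $x=\rho(\sigma)$, then
\begin{equation}\label{tame}
xyx^{-1}=y^q\qquad\text{for all }y\in\rho(I_\wp).
\end{equation}
The $q$th power map permutes the eigenvalues of each such $y$. They are therefore roots of unity, and a positive power of $y$ is unipotent.

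Suppose that $\Omega$ has characteristic $\ell>0$. Then every $y\in\rho(I_\wp)$ has finite order, so $\rho(I_\wp)$ contains an element $u$ of prime order. This order must be $\ell$, so $u$ is unipotent. By (\ref{tame}), $x$ normalizes $\langle u\rangle$, and so $x^{\ell-1}$ commutes with $u$. Thus $x$ lies in the set $X$ of Lemma~\ref{regular} for $e=(\ell-1)[G:G^\circ]$, and Corollary~\ref{cebotarev} gives $(*)$.

Suppose that $\Omega$ has characteristic $0$. Then $\Gamma_1$ is torsion-free. Take $y\ne1$ in a Sylow subgroup of $\rho(I_\wp)$, and let $u$ be a positive power of $y$ that is unipotent. Then $u\neq1$, so the hypothesis of Lemma~\ref{cyclotomic} holds as soon as one such $\wp$ exists. By (\ref{tame}) we have $\Ad(x)\log u=q\log u$, and that lemma gives $(*)$.

We return to the situation of the theorem, where $\rho$ is Zariski continuous by Lemma~\ref{continuity}. Let $\bar G$ be the quotient of $G$ by its solvable radical, and $\bar\Gamma$ the image of $\Gamma$. The map from $\bar G^\circ$ to the product of the simple factors of its adjoint group has finite kernel. Applying Proposition~\ref{structure} to the image of $\bar\Gamma\cap\bar G^\circ$ in each factor, we see that only finitely many primes divide the order of $\bar\Gamma$. Now $(*)$, applied to $G_F\to\bar G$, gives (i).

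The first assertion of (ii) is $(*)$ applied to $G_F\to G/U$, where $U$ is the unipotent radical. The group $\Gamma\cap U$ consists of unipotent matrices. By Kolchin's theorem it has a non-zero fixed vector in each irreducible summand of $\rho$ over the fraction field of $R$. Being normal in $\Gamma$, it acts trivially on that summand. So $\Gamma\cap U=1$ if $\rho$ is semisimple, and the last assertion follows.
\end{proof}

\begin{cor}\label{rings}
Let $R$ be one of the following, in any characteristic:
\begin{enumerate}
\item[(a)] the fraction field of a valuation ring, with the valuation topology;
\item[(b)] a profinite integral domain;
\item[(c)] a Noetherian domain with the $I$-adic topology, for an ideal $I\ne R$;
\item[(d)] a domain that is a Banach algebra over a non-archimedean field.
\end{enumerate}
If $\rho\colon G_F\to\GL_n(R)$ is continuous, and semisimple over the fraction field of $R$, then the primes that ramify in $\rho$ have density $0$.
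\end{cor}

\begin{proof}
By Theorem~\ref{main}(ii), it suffices to find $A$ and $J$ as in Lemma~\ref{congruence} such that at most one prime number fails to be invertible in $A$. In case (a) take the valuation ring and its maximal ideal. A profinite commutative ring is a product of local rings with open maximal ideals, so in case (b) we can take $R$ and its maximal ideal. In case (c) we do the same after replacing $R$ by its localization at a maximal ideal $\fm\supset I$, with the $\fm$-adic topology, which is Hausdorff by Krull's theorem. In case (d) take the sets $\Vert a\Vert\le1$ and $\Vert a\Vert<1$.
\end{proof}

\noindent{\bf Remarks:} 1) Let $R$ be arbitrary, and let $\rho$ be absolutely irreducible on every open subgroup. The radical of $G$ then consists of scalars. Since a finite subgroup of $\Gamma$ contains a non-trivial $\rho(I_\wp)$ for only finitely many $\wp$, the ramified primes of $\rho$ and of $\det\rho$ differ by a set of density $0$.

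\noindent 2) Theorem~\ref{main} uses only the Zariski continuity of $\rho$. We do not know whether it would be enough for $\rho$ to have closed kernel.

\section{Two examples}

\subsection{The growth of the ramified set}

The last section of \cite{KLR2} shows, in answer to a question of Serre, that quantitative refinements of the theorem of Khare and Rajan cannot be expected. The following theorem attains every rate allowed by Corollary~\ref{rings}, at all scales at once and in both characteristics.

\begin{theorem}\label{growth}
Let $\ell$ be an odd prime, let $\cO$ be $\Z_\ell$ or $\F_\ell[[t]]$, and let $f(x)=o(x/\log x)$. There is a continuous representation $\rho\colon G_\Q\to\SL_2(\cO)$ with open image such that, for every sufficiently large $x$, at least $f(x)$ primes $p\le x$ ramify in $\rho$.
\end{theorem}

As in \cite{R} and \cite{KLR2}, we lift step by step, adding ramified primes as we go and fixing their local representations once and for all. The lifting is done by the method of Scholz and Reichardt \cite[Chapter 2]{S3}. To control every $x$, we use steps whose kernels are generated by unipotent elements. A prime that is eligible for ramification before such a step remains so after it, however the step is carried out.

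Fix a decomposition group $G_p\subset G_\Q$ for each prime $p$. Let $\varpi$ be $\ell$ or $t$, let $\Delta_m$ be the kernel of $\SL_2(\cO)\to\SL_2(\cO/\varpi^m)$, and put $\Delta=\Delta_1$. The group $\Delta_m/\Delta_{m+1}\cong\mathfrak{sl}_2(\F_\ell)$ is central in $\Delta/\Delta_{m+1}$. Since the Lie algebra $\mathfrak{sl}_2(\F_\ell)$ is perfect, $\Delta_2$ is the Frattini subgroup of the pro-$\ell$ group $\Delta$. So $\Delta$ is topologically generated by three elements. Write
$$n(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix}.$$
The $\SL_2(\cO)$-conjugates of $n(\varpi^m)$ generate $\Delta_m/\Delta_{m+1}$. We can therefore refine the $\Delta_m$ to a chain $\Delta=D_0\supset D_1\supset\cdots$ of normal subgroups with the following property. For $m=m(j)=\lfloor j/3\rfloor+1$ we have
$$\Delta_{m+1}\subset D_{j+1}\subset D_j\subset\Delta_m,$$
and $D_j/D_{j+1}$ has order $\ell$ and is generated by an $\SL_2(\cO)$-conjugate of $n(\varpi^m)$. All homomorphisms below are continuous.

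\begin{lemma}\label{local}
If $p\equiv1$ mod $\ell^{m(j)+1}$, then every homomorphism $G_p\to D_j/D_{j+1}$ lifts to a ramified homomorphism $G_p\to\Delta$.
\end{lemma}

\begin{proof}
Put $m=m(j)$. After conjugating, we may assume that $n(\varpi^m)$ generates $D_j/D_{j+1}$. The maximal pro-$\ell$ quotient of $G_p$ has generators $\sigma,\tau$, with $\tau$ generating inertia, and the single relation $\sigma\tau\sigma^{-1}=\tau^p$. Let the given map send $\sigma$ and $\tau$ to the classes of $n(a\varpi^m)$ and $n(b\varpi^m)$, with $0\le a,b<\ell$. Choose $s\in1+\varpi^{m+1}\cO$ with $s^2=p$; in characteristic $\ell$ take $s=1$. Then
$$\sigma\mapsto n(a\varpi^m)\begin{pmatrix}s&0\\0&s^{-1}\end{pmatrix},\qquad \tau\mapsto n(b\varpi^m+\varpi^{m+1})$$
respects the relation and defines a ramified lift.
\end{proof}

The next lemma is the usual auxiliary prime argument of the Scholz--Reichardt method.

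\begin{lemma}\label{auxiliary}
Let $L/\Q$ be a finite Galois $\ell$-extension, $S$ a finite set of primes containing $\ell$, and $\chi_p\colon G_p\to\mu_\ell$ a character for each $p\in S$. There are a prime $q\notin S$ that splits completely in $L(\mu_\ell)$, and a character $\chi\colon G_\Q\to\mu_\ell$ unramified outside $S\cup\{q\}$, such that $\chi|_{G_p}=\chi_p$ for all $p\in S$.
\end{lemma}

\begin{proof}
View $\chi_p$ as a character of $\Q_p^\times$. Let $U\subset\Q^\times$ be generated by the primes in $S$, and put $\psi=\prod_{p\in S}\chi_p|_U$. By Kummer theory, the field $L'=\Q(\mu_\ell,U^{1/\ell})$ has Galois group $\mathrm{Hom}(U,\mu_\ell)$ over $\Q(\mu_\ell)$. The group $\Gal(\Q(\mu_\ell)/\Q)$ acts on it through the mod $\ell$ cyclotomic character, which is non-trivial as $\ell$ is odd. In contrast, $\Gal(L(\mu_\ell)/\Q)$ is the direct product of $\Gal(L/\Q)$ and $\Gal(\Q(\mu_\ell)/\Q)$. Hence $L'\cap L(\mu_\ell)=\Q(\mu_\ell)$.

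By Cebotarev's theorem there is a degree one prime of $\Q(\mu_\ell)$, lying over some $q\notin S$, that splits completely in $L(\mu_\ell)$ and has Frobenius $\psi^{-1}$ in $L'$. Its $\ell$th power residue symbol is a character $\lambda\colon\Z_q^\times\to\mu_\ell$ with $\lambda|_U=\psi^{-1}$. So $\lambda\prod_{p\in S}\chi_p$ is a character of
$$\Bigl(\prod_{p\in S}\Q_p^\times\times\prod_{p\notin S}\Z_p^\times\Bigr)\Big/U={\mathbb A}_\Q^\times/\Q^\times{\mathbb R}_{>0},$$
and class field theory gives $\chi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{growth}]
We construct compatible homomorphisms $\rho_j\colon G_\Q\to\Delta/D_j$, finite sets of primes $S_0\subset S_1\subset\cdots$, and homomorphisms $r_p\colon G_p\to\Delta$ for $p\in\bigcup_j S_j$, such that
\begin{itemize}
\item $\rho_j$ is unramified outside $S_j$,
\item $r_p$ lifts $\rho_j|_{G_p}$ for all $p\in S_j$,
\item $r_p$ is ramified for all $p\in S_j\setminus S_0$.
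\end{itemize}
Once $\rho_j$ is known, we let $T_j$ be the set of primes $p\notin S_0$ such that $p\equiv1$ mod $\ell^{m(j)+1}$ and $\rho_j|_{G_p}$ is trivial. This set has positive density, so we can choose $x_j$ such that
\begin{equation}\label{threshold}
\#\{p\in T_j\mid p\le x\}\ge f(x)\qquad\text{for all }x\ge x_j.
\end{equation}

The map $\rho_0$ is trivial. Let $S_0$ consist of three primes, one of them $\ell$. Take the $r_p$ for $p\in S_0$ to be unramified, sending the three Frobenii to three topological generators of $\Delta$.

Suppose that $\rho_j$, $S_j$ and $x_j$ have been constructed. The obstruction to lifting $\rho_j$ to $\Delta/D_{j+1}$ lies in $H^2(G_\Q,\Z/\ell\Z)$, which injects into the product of the local groups \cite[\S2.1]{S3}. It vanishes at $p\in S_j$ because of $r_p$, at the other primes because $\rho_j$ is unramified there, and at infinity because $\ell$ is odd. So there is a lift $\rho'$. Let $S$ be the union of $S_j$ and the finite set of primes at which $\rho'$ ramifies. For $p\in S$ choose a character $\chi_p\colon G_p\to D_j/D_{j+1}\cong\mu_\ell$ such that $\chi_p\cdot\rho'|_{G_p}$ is the reduction of $r_p$ if $p\in S_j$, and is unramified otherwise.

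Apply Lemma~\ref{auxiliary}, with $L$ the compositum of the field cut out by $\rho_j$ and the maximal $\ell$-extension of $\Q$ in $\Q(\mu_{\ell^{m(j)+1}})$. We obtain $q\in T_j$ and $\chi$. Put $\rho_{j+1}=\chi\rho'$. This lifts $\rho_j$, is unramified outside $S_j\cup\{q\}$, and agrees with the reduction of $r_p$ at each $p\in S_j$.

Now $T_{j+1}$ is determined. Choose $x_{j+1}\ge\max(x_j+1,q)$ so that (\ref{threshold}) holds for $j+1$, and only then define
$$S_{j+1}=S_j\cup\{p\in T_j\mid p\le x_{j+1}\}.$$
For $p\in S_{j+1}\setminus S_j$ the map $\rho_{j+1}|_{G_p}$ takes values in $D_j/D_{j+1}$, and we let $r_p$ be a ramified lift of it given by Lemma~\ref{local}. This completes the induction.

The limit $\rho\colon G_\Q\to\Delta$ restricts to $r_p$ on $G_p$ for every $p\in\bigcup_jS_j$. It is surjective by the choice made at $S_0$. If $x_j\le x\le x_{j+1}$, every $p\in T_j$ with $p\le x$ lies in $S_{j+1}\setminus S_0$, and so ramifies in $\rho$. The theorem follows from (\ref{threshold}).
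\end{proof}

\subsection{Characters with prescribed ramification}

We now show that the finiteness hypothesis of Theorem~\ref{main}(ii) is needed, even over fields.

\begin{theorem}\label{exotic}
There is a Hausdorff topological field $K$ such that every set of prime numbers is the set of ramified primes of a continuous character $G_\Q\to K^\times$.
\end{theorem}

\begin{proof}
Put $A=\prod_p\Z_p$. For any set $S$ of primes, the cyclotomic $\Z_p$-extensions with $p\in S$ give a continuous homomorphism $G_\Q\to A$ ramified exactly at $S$. It is therefore enough to embed $A$ continuously in some $K^\times$. As $A$ is torsion-free abelian, its abstract group ring $\Z[A]$ is a domain. Let $K$ be the fraction field.

Let $P$ be the disjoint union of the compact spaces $(\{\pm1\}\times A)^r$ for $r\ge0$. It maps onto $\Z[A]$ by $(\epsilon_i,a_i)_i\mapsto\sum\epsilon_i[a_i]$; write $\bar x$ for the image of $x\in P$. Addition, negation and multiplication lift to continuous operations on $P$. An element of $\Z[A]$ is zero if and only if it maps to zero in $\Z[A/N]$ for every open subgroup $N$, so the condition $\bar x=0$ is closed. Hence $D=\{(x,y)\in P^2\mid\bar y\ne0\}$ is a second countable, locally compact Hausdorff space. Give $K$ the quotient topology for the map
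$$\pi\colon D\to K,\qquad (x,y)\mapsto\bar x/\bar y.$$
The corresponding equivalence relation, $\bar x\bar y'-\bar x'\bar y=0$, is closed in $D^2$.

Exhaust $D$ by compact sets $C_i$, each contained in the interior of the next. The quotient $K_i$ of $C_i$ is compact Hausdorff, and $K$ is the direct limit of the spaces $K_i$. For increasing sequences of locally compact spaces, direct limits commute with products \cite[Lemma 5.5]{MS}. So $K^2$ is the direct limit of the $K_i^2$, and $\pi\times\pi$ is a quotient map. It follows that the diagonal of $K^2$ is closed. It also follows that addition, negation and multiplication are continuous, because they lift to $D$. Inversion lifts to the interchange of $x$ and $y$ on the saturated open set $\pi^{-1}(K^\times)$, so it too is continuous. Finally, $a\mapsto[a]$ is a continuous injective homomorphism $A\to K^\times$.
\end{proof}

\section{Finitely ramified representations}

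For finitely ramified representations over a valued field, Corollary~\ref{cebotarev} can be made quantitative. This answers the question that follows \cite[Theorem 2.4]{KLR1}. Semisimplicity is not required.

\begin{theorem}\label{quant}
Let $K$ be the fraction field of a valuation ring $V$, and $\rho\colon G_F\to\GL_n(K)$ a continuous, finitely ramified representation. Let $X$ be a conjugation-invariant Zariski closed subset of the Zariski closure $G$ of $\rho(G_F)$, containing no component of $G$. Let $\pi_X(x)$ count the unramified primes of norm at most $x$ whose Frobenii map into $X$. Then there is $\delta>0$ such that
$$\pi_X(x)=O\bigl(x/(\log x)^{1+\delta}\bigr).$$
Under the generalized Riemann hypothesis, $\pi_X(x)=O(x^{1-\delta})$.
\end{theorem}

Put $\Gamma=\rho(G_F)$. If $\Gamma$ is finite then $X$ is empty, so we assume that $\Gamma$ is infinite. We may also replace $K$ by its completion. The group $\Gamma$ need not be $\ell$-adic analytic, so the volume estimates of \cite{S2} are not available. Instead we change the valuation to make the residue field finite. We then find a chain of subgroups, with bounded successive indices, along which $X$ misses a coset at every step. (For related bounds on fibers of word maps, see \cite{LS}.) Cohen's structure theorem enters much as it does in \cite[\S4]{KLR1}.

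\begin{lemma}\label{revalue}
There are an open normal subgroup $\Gamma_1\subset G^\circ$ of $\Gamma$, a subfield $E\subset K$, and a valuation $w$ on $E$ with finite residue field, such that $\Gamma_1\subset\GL_n(E)$ and this inclusion is continuous for $w$.
\end{lemma}

\begin{proof}
As $\Gamma$ is infinite, the maximal ideal $\fm$ of $V$ is non-zero. For any non-zero prime ideal $\fp$ of $V$, Lemma~\ref{congruence} applies to the ring $V_\fp$ and its maximal ideal $\fp$. Since $\Gamma(\fp)$ is infinite, $\fp$ contains a prime number $\ell$, necessarily the residue characteristic of $V$, and $\Gamma(\fp)$ is a pro-$\ell$ group. A finitely ramified pro-$\ell$ Galois group over a number field is topologically finitely generated, by the Hermite--Minkowski theorem. This applies to $\Gamma(\fp)$ and its open subgroups.

The topologically nilpotent elements of $V$ form a prime ideal $J$. Suppose that $J=0$. For each non-zero $a\in\fm$, the ideal $\bigcap_ka^kV$ is then a non-zero prime not containing $a$. So the non-zero primes of $V$ have intersection $0$, and in particular $\ell=0$ in $V$. Any $g\in\Gamma(\fm)$ has $\ell$-power order modulo each non-zero prime $\fp$, so $(g-1)^n\equiv0$ mod $\fp$. Hence $\Gamma(\fm)$ is unipotent, and so is nilpotent of finite exponent. Being topologically finitely generated, it is finite, a contradiction. Thus $J\ne0$, and $\ell\in J$.

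Choose an open normal subgroup $\Gamma_1$ of $\Gamma$ inside $\Gamma(J)\cap G^\circ$, and finitely many topological generators $g_i$ of $\Gamma_1$. Sending variables to the entries of the matrices $g_i-1$ defines a continuous ring homomorphism $\Z_\ell[[X_1,\ldots,X_s]]\to V$. Its image $A$ is a complete Noetherian local domain with residue field $\F_\ell$. By compactness, the topology induced on $A$ by $V$ is the $\fm_A$-adic one, and $\Gamma_1\subset\GL_n(A)$.

By Cohen's structure theorem, $A$ is finite over a subring $A_0$ isomorphic to $\Z_\ell[[u_1,\ldots,u_r]]$ or $\F_\ell[[u_1,\ldots,u_r]]$. Assign to the $u_i$, and in the first case also to $\ell$, positive real weights that are linearly independent over $\Q$. The least weight of a term of a power series is a valuation on $A_0$. This least weight is attained by exactly one term, so the residue field of the valuation is $\F_\ell$. Let $w$ be an extension to the fraction field $E$ of $A$. Its residue field is finite. Since $A$ is integral over $A_0$, we have $w\ge0$ on $A$ and $w>0$ on $\fm_A$. As $\fm_A$ is finitely generated, the inclusion $A\subset E$ is continuous for $w$.
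\end{proof}

\begin{lemma}\label{step}
There is an integer $B\ge2$ with the following property. Every open normal subgroup $N$ of $\Gamma_1$ contains an open normal subgroup $N'$ of $\Gamma_1$, with $[N:N']\le B$, such that every coset $\gamma N$ in $\Gamma$ contains a coset of $N'$ disjoint from $X$.
\end{lemma}

\begin{proof}
Let $\cO_w$, $\fn$ and $k$ be the valuation ring, maximal ideal and residue field of $w$. Choose a polynomial $f$ in the matrix entries that vanishes on $X$ but does not vanish identically on any component of $G$. Let $W$ be the $E$-vector space of functions $\Gamma_1\to E$ given by polynomials over $E$ of degree at most $\deg f$, and put $B=|k|^{\dim W}$. For $h\in\Gamma_1$, let $\ev_h\in W^*$ be evaluation at $h$. The map $h\mapsto\ev_h$ is continuous for $w$. Since $W$ is stable under left and right translation, $\Gamma_1$ acts linearly on $W^*$ in two ways, $g$ sending $\ev_h$ to $\ev_{gh}$ or to $\ev_{ghg^{-1}}$.

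Let $\Lambda$ be the $\cO_w$-span of the $\ev_h$ with $h\in N$. As $N$ is Zariski dense in $G^\circ$, these elements include a basis of $W^*$. The $\cO_w$-span of this basis is open, and $N$ is compact, so $\Lambda$ is finitely generated. Being torsion-free over a valuation ring, it is free, and $\fn\Lambda$ is open of index $B$ in $\Lambda$. Put
$$N'=\{h\in N\mid \ev_h\equiv\ev_1 \bmod \fn\Lambda\}.$$
This is the stabilizer of the class of $\ev_1$ for the translation action of $N$ on $\Lambda/\fn\Lambda$, so it is an open subgroup of index at most $B$. It is normal in $\Gamma_1$, because the conjugation action preserves $\Lambda$ and fixes $\ev_1$.

Let $\gamma\in\Gamma$. The function $h\mapsto f(\gamma h)$ on $\Gamma_1$ is not identically zero. Expanding its coefficients in a basis over $E$, as in Lemma~\ref{continuity}, we find a non-zero $\phi\in W$ that vanishes at every $h\in\Gamma_1$ with $\gamma h\in X$. View $\phi$ as a linear form on $W^*$, and scale it so that $\phi(\Lambda)=\cO_w$. Then $\phi(h)$ is a unit for some $h\in N$. For $h'\in N'$ we have $\ev_{hh'}\equiv\ev_h$ mod $\fn\Lambda$, so $\phi(hh')$ is a unit too. Thus $\gamma hN'$ is disjoint from $X$.
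\end{proof}

We use the following forms of Hensel's discriminant bound and of the effective Cebotarev theorem of Lagarias and Odlyzko.

\begin{fact}[{\cite[Proposition 6, Th\'eor\`emes 2 and 4]{S2}}]\label{effective}
Let $L/F$ be a finite Galois extension, and let $n_L$ and $d_L$ be the degree and absolute discriminant of $L$ over $\Q$. If $L/\Q$ is unramified outside a fixed finite set of primes, then $\log d_L=O(n_L\log 2n_L)$. Let $C\subset\Gal(L/F)$ be conjugation-invariant, put $\theta=|C|/[L:F]$, and let $\pi_C(x)$ count the unramified primes of norm at most $x$ with Frobenius in $C$. There are absolute constants $c,c'>0$ such that
$$\pi_C(x)\ll\theta\,\frac{x}{\log x}+n_L\,x\exp\Bigl(-c\sqrt{(\log x)/n_L}\Bigr)$$
whenever $x\ge2$ and $\log x\ge c'n_L(\log d_L)^2$. Under the generalized Riemann hypothesis, for all $x\ge2$,
$$\pi_C(x)\ll\theta\Bigl(\frac{x}{\log x}+x^{1/2}(\log d_L+n_L\log x)\Bigr).$$
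The implied constants in the last two estimates are absolute.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{quant}]
Put $N_0=\Gamma_1$ and $N_{j+1}=N_j'$. By Lemma~\ref{step}, $[\Gamma_1:N_j]\le B^j$, and the proportion of cosets of $N_j$ in $\Gamma$ that meet $X$ is at most $(1-1/B)^j$. Let $m=[\Gamma:\Gamma_1]$. The group $N_j$ has at most $m$ conjugates in $\Gamma$, so their intersection cuts out a Galois extension $L_j/F$ of degree at most $mB^{jm}$. Let $C_j$ be the image of $\Gamma\cap X$ in $\Gal(L_j/F)$. Then $\pi_X(x)\le\pi_{C_j}(x)$, and
$$\theta_j:=|C_j|/[L_j:F]\le(1-1/B)^j=B^{-jm\eta},$$
where $\eta>0$ is defined by $1-1/B=B^{-m\eta}$.

For $y\ge2$, let $j$ be the largest integer with $B^{jm}\le y$. Since $\rho$ is finitely ramified,
$$n_{L_j}\ll y,\qquad \log d_{L_j}\ll y\log y,\qquad \theta_j\ll y^{-\eta}.$$
Take $y=(\log x)^{1/4}$. For large $x$ the unconditional estimate of Fact~\ref{effective} applies, and its second term is $O(x/(\log x)^a)$ for every $a$. This gives the first bound, with $\delta=\eta/4$. Under the generalized Riemann hypothesis take $y=x^{1/4}$; the conditional estimate then gives $\pi_X(x)\ll\theta_jx\ll x^{1-\eta/4}$.
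\end{proof}

\noindent{\bf Remark:} The exponent $\delta$ depends on $\rho$ and $X$, and we make no claim that it is optimal. For representations over a finite extension of $\Q_\ell$, the theorem of \cite{S2} gives an explicit exponent in terms of dimensions.

\begin{thebibliography}{KLR2}

\bibitem[AS]{AS} S.~Aniruddha and J.~P.~Saha, {\it On some local properties of sequences of big Galois representations}, arXiv:2112.13051.

\bibitem[BCKL]{BCKL} J.~Bella\"{\i}che, G.~Chenevier, C.~Khare and M.~Larsen, {\it Converging sequences of $p$-adic Galois representations and density theorems}, Int. Math. Res. Not. 2005, no.~59, 3691--3720.

\bibitem[B]{B} A.~Borel, {\it Linear algebraic groups}, second edition, Graduate Texts in Mathematics 126, Springer, 1991.

\bibitem[KLR1]{KLR1} C.~Khare, M.~Larsen and R.~Ramakrishna, {\it Transcendental $\ell$-adic Galois representations}, Math. Res. Lett. 12 (2005), 685--699.

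\bibitem[KLR2]{KLR2} C.~Khare, M.~Larsen and R.~Ramakrishna, {\it Constructing semisimple $p$-adic Galois representations with prescribed properties}, Amer. J. Math. 127 (2005), 709--734.

\bibitem[KR]{KR} C.~Khare and C.~S.~Rajan, {\it The density of ramified primes in semisimple $p$-adic Galois representations}, Int. Math. Res. Not. 2001, no.~12, 601--607.

\bibitem[LS]{LS} M.~Larsen and A.~Shalev, {\it Words, Hausdorff dimension and randomly free groups}, Math. Ann. 371 (2018), 1409--1427.

\bibitem[MS]{MS} J.~Milnor and J.~Stasheff, {\it Characteristic classes}, Annals of Mathematics Studies 76, Princeton University Press, 1974.

\bibitem[R]{R} R.~Ramakrishna, {\it Infinitely ramified Galois representations}, Ann. of Math. 151 (2000), 793--815.

\bibitem[Sa]{Sa} J.~P.~Saha, {\it The density of ramified primes}, arXiv:1802.09309.

\bibitem[S1]{S1} J-P.~Serre, {\it Abelian $\ell$-adic representations and elliptic curves}, Benjamin, 1968.

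\bibitem[S2]{S2} J-P.~Serre, {\it Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES 54 (1981), 123--201.

\bibitem[S3]{S3} J-P.~Serre, {\it Topics in Galois theory}, Jones and Bartlett, 1992.

\bibitem[SZZ]{SZZ} P.~Shumyatsky, P.~Zalesskii and T.~Zapata, {\it Profinite groups in which centralizers are abelian}, arXiv:1807.02429.

\end{thebibliography}

\end{document}
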